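# The profile complexity of $K_h$-minor-free graphs has exponent $h+O(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vertices of a $K_h$-minor-free graph have $O_h(r^{h+3}k)$ distinct $r$-truncated distance vectors to any $k$ vertices. The previous bound was $O_h(r^{3h-3}k)$, and the known lower bound is $\Omega_h(r^{h-1}k)$. We also determine the exact exponent for planar graphs, bounded genus, bounded simple treewidth, and the neighbourhood complexity of bounded treewidth.

## 1. Introduction

Fix an integer $r\ge1$. Write $[x]=x$ if $x\le r$, and $[x]=\infty$ otherwise. The *profile* of a vertex $v$ on $A\subseteq V(G)$ is the function $a\mapsto[d_G(v,a)]$ on $A$. Its *trace* is $\{a\in A:d_G(v,a)\le r\}$. Let $\mathrm{pc}_r(G,k)$ and $\mathrm{nc}_r(G,k)$ be the largest numbers of profiles and of traces on a set of $k\ge1$ vertices.

Joret and Rambaud [JR] proved $\mathrm{pc}_r(G,k)=O_h(r^{h^2-1}k)$ for $K_h$-minor-free graphs. Beaudou, Bok, Foucaud, Quiroz and Raymond [B] lowered the exponent to $3h-3$. The table compares the best previous bounds known to us with ours.

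| Class | Quantity | Previous bound | This paper | Lower bound |
|---|---|---|---|---|
| $K_h$-minor-free | pc | $O_h(r^{3h-3}k)$ [B] | $O_h(r^{h+3}k)$ | $\Omega_h(r^{h-1}k)$ |
| planar | pc | $O(r^4k)$ [JR] | $O(r^3k)$ | $\Omega(r^3k)$ |
| Euler genus $g$ | pc | $O_g(r^5k)$ [JR] | $O(r^3(k+g))$ | $\Omega(r^3k)$ |
| treewidth $t$ | nc | $O_t(r^{t+1}k)$ [B] | $O_t(r^tk)$ | $\Omega_t(r^tk)$ |
| simple treewidth $t\ge3$ | pc | $O_t(r^{t+1}k)$ [B] | $O_t(r^tk)$ | $\Omega_t(r^tk)$ |

All lower bounds come from the treewidth-$t$ examples in [JR, Theorem 36 and Corollary 37]. Such graphs exclude $K_{t+2}$, have simple treewidth at most $t+1$, and are planar when $t=2$.

**Theorem 1.** If $h\ge3$ and $G$ is $K_h$-minor-free, then $\mathrm{pc}_r(G,k)=O_h(r^{h+3}k)$.

This improves the known bound for every $h\ge5$; for $h\le4$ the treewidth bound of [B] is already tight. It determines the optimal exponent to within $4$, though the exact value remains open. Unlike in [B], the constant comes from the graph minor structure theorem. As a consequence, a connected $K_h$-minor-free graph of diameter $d$ and metric dimension $k$ has $O_h(d^{h+3}k)$ vertices.

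Theorem 1 follows from a structural statement whose exponent does not depend on $h$.

**Theorem 2.** Let $G$ be $K_h$-minor-free and $\varnothing\ne A\subseteq V(G)$. Then $V(G)$ can be partitioned into $O_h(r^4|A|)$ classes such that, within each class, the profile on $A$ is determined by the profile on a fixed set of $O_h(1)$ vertices.

**Theorem 3.** If $G$ has Euler genus at most $g$, then $\mathrm{pc}_r(G,k)=O(r^3(k+g))$.

**Theorem 4.** Let $t\ge 1$.

- (a) If $G$ has treewidth at most $t$, then $\mathrm{nc}_r(G,k)=O_t(r^tk)$.
- (b) If $G$ has simple treewidth at most $t$, then $\mathrm{pc}_r(G,k)=O_t(r^tk)$.

Part (a) answers a problem of [B], and part (b) proves a conjecture of [B].

**The main idea.** The difficulty in Theorem 2 is that shortest paths can enter and leave vortices many times. We split each such path into a head and a tail. After fixing one of $O(r^4)$ labels, only boundedly many of the relevant heads are pairwise disjoint, and likewise for the tails. Two unique shortest paths whose heads meet and whose tails meet must coincide in between. Ramsey's theorem then forces all these paths through boundedly many vertices.

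## 2. Tools

We use four known results.

**(F1) Balls.** In a $K_h$-minor-free graph, any $m$ balls split the vertices into at most $(m+1)^{h-1}$ classes according to membership. Indeed, balls have VC-dimension at most $h-1$ [BT]. Make the radii equal by attaching pendant paths, as in [JR], and apply the Sauer–Shelah lemma. In particular there are $O_h(r^{h-1})$ profiles on a set of $O_h(1)$ vertices, so **Theorem 2 implies Theorem 1**.

**(F2) Least common ancestor closure** [FLMS]. Every nonempty set $N_0$ of nodes of a tree lies in a set $N$ with $|N|\le2|N_0|$ such that each component left by deleting $N$ has at most two neighbours in $N$. Fewer than $|N|$ components have two. Its use for profiles is due to [B].

**(F3) Weak separation** [LZ; FMW, Lemma 1]. Let $\mathcal F$ be a family of $m$-subsets of $\{1,\dots,n\}$. Suppose there are no $X,Y\in\mathcal F$ and $a<b<c<d$ with $a,c\in X\setminus Y$ and $b,d\in Y\setminus X$. Then $|\mathcal F|\le m(n-m)+1$.

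**(F4) The Robertson–Seymour structure theorem**, in the form of [DKMW, Theorem 4]. For every $h$ there is $\alpha$ such that every $K_h$-minor-free graph has a rooted tree decomposition $(V_s)$ of adhesion at most $\alpha$ with the following properties. After deleting a set $W_s$ of at most $\alpha$ vertices, the torso at $s$ is $G_0\cup G_1\cup\dots\cup G_m$ with $m\le\alpha$, where:

- $G_0$ is embedded in a surface of Euler genus at most $\alpha$ with $m$ open discs removed.
- The *vortices* $G_1,\dots,G_m$ are disjoint. Each meets $G_0$ exactly in the vertices $y_1,\dots,y_n$ at which $G_0$ touches the corresponding disc, listed in order. It has a path decomposition $(X_1,\dots,X_n)$ of width at most $\alpha$ with $y_i\in X_i$.
- For every child $s'$ of $s$, the set $(V_s\cap V_{s'})\setminus W_s$ lies in some $X_i$, or in a vertex, an edge or a facial triangle of $G_0$.

We also use the fact that two walks in a disc must meet if their ends alternate on the boundary.

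### Sources and certificates

Our auxiliary graphs have edge lengths in $\{0,\dots,r+1\}$. An edge of length $r+1$ is *long*.

A *source* is a function $\sigma$ from a nonempty vertex set, its *support*, to $\mathbb Z_{\ge0}$. Put $d(\sigma,u)=\min_x(\sigma(x)+d(x,u))$. A shortest path from $\sigma$ to $u$ is a path attaining this minimum.

A *certificate* for $\sigma$ on a vertex set $T$ is a pair $(Z,\psi)$, where $Z$ is a vertex set and $\psi:T\to\{0,\dots,r,\infty\}$, such that

$$[d(\sigma,a)]=\min\Big(\psi(a),\ \min_{z\in Z}[d(\sigma,z)+d(z,a)]\Big)\qquad\text{for all }a\in T.$$

Its *size* is $|Z|$. Whether a pair is a certificate depends only on the walks of length at most $r$ that end in $T$.

## 3. Cutting a surface into patches

Let $S$ be a simplicial triangulation of a compact connected surface with nonempty boundary $\partial S$. A *$w$-thickening* of $S$ is a graph $H\supseteq S$, possibly with parallel edges, whose vertices are partitioned into connected *bags* $B_x\ni x$, for $x\in V(S)$, such that:

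- $|B_x|\le w$, and $B_x=\{x\}$ if $x\notin\partial S$;
- each edge not in $S$, called an *extra edge*, lies inside the bag of a boundary vertex or joins the bags of the ends of a boundary edge.

Let $\pi$ map each $B_x$ to $x$. It takes connected sets to connected sets. A source is *local* if $\pi$ maps its support into the corners of one triangular face.

**Lemma 5.** Suppose $\pi(T)\subseteq\partial S$. The lengths of interior edges can be changed so that every vertex of $S$ is within distance $2r+1$ of $\partial S$ in $S$, without changing the walks of length at most $r$ that end in $T$.

*Proof.* Let $U$ be the set of vertices at distance more than $r$ from $\partial S$ in $S$. Give the edges inside $U$ length $0$, and make the edges leaving $U$ long. Both before and after this change, the walks in question avoid $U$. ∎

A *patch* is a $w$-thickening $R$ of a triangulated disc $D_R$, together with between one and eight *seams*. The seams are edge-disjoint paths in $\partial D_R$. Each has at least one edge and length at most $2r+1$, and its internal vertices are incident with no extra edge, so their bags are trivial.

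Let $T(R)$ be the union of the bags of all seam vertices. Let $C(R)$ be the union of the bags of the ends of seams. Thus $|C(R)|\le16w$.

The next lemma is a tree–cotree decomposition (cf. [E]).

**Lemma 6.** Let $H$ be a $w$-thickening of $S$, let $\chi$ be the Euler characteristic of $S$, and let $M\subseteq E(\partial S)$. Let $F$ be a spanning forest of $S$ in which each component contains exactly one boundary vertex, its root, and all paths to roots have length at most $2r+1$. Then there are $O(|M|+2-\chi)$ patches $R$, with length-preserving homomorphisms $\iota:R\to H$, such that:

1. Every face of $S$ is the image of exactly one face of one of the discs. The map $\iota$ sends $D_R$ into $S$, interior vertices to interior vertices, extra edges to extra edges, and each bag bijectively to a bag.
2. The cycle $\partial D_R$ is divided into at most six seams and at most two other paths, called *walls*, whose ends are ends of seams. Each seam is a single edge or maps bijectively to a subpath of a path to a root. Each wall maps to a trail in $\partial S-M$.
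3. For $x\notin T(R)$, the edges at $x$ map bijectively to the edges at $\iota x$.

*Proof.* Let $\Lambda$ be the dual graph whose nodes are the faces and whose edges are the interior edges not in $F$.

This graph is connected. Indeed, given a component, the edges lying in exactly one of its faces form a subgraph of $F\cup\partial S$ with all degrees even. The edges of $F$ are bridges of $F\cup\partial S$, so none of them occurs. The component is therefore closed under crossing interior edges.

The number of edges of $F$ equals the number of interior vertices, so $|V(\Lambda)|-|E(\Lambda)|=\chi$. Hence a spanning tree $\Lambda_0$ omits $1-\chi$ edges. Mark their ends, all faces containing an edge of $M$, and one arbitrary face. Extend the marked set to $N$ by (F2).

Each face in $N$ becomes a disc whose seams are its three edges. Since $\Lambda_0$ is subcubic, $\Lambda_0-N$ has at most $3|N|$ components. For each component, glue copies of its faces along the edges of that subtree. This gives a disc. One or two of its boundary edges, the *doors*, lead to $N$. All others are copies of edges of $F\cup(\partial S-M)$.

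While two consecutive boundary edges are copies of the same edge of $F$, glue them, making their common vertex interior. As $S$ is simple and each door has only one copy in the disc, at least three boundary edges always remain. The result is therefore still a simplicial disc.

At the end, each boundary stretch between doors maps to a non-backtracking walk in $F\cup(\partial S-M)$. Such a walk moves towards a root, then along $\partial S-M$, then away from a root; some of these portions may be empty. Take the doors and the portions in $F$ as seams, and the portions in $\partial S$ as walls.

Give each disc vertex $x$ a copy of $B_{\iota x}$ with its internal edges. Along each copy of a boundary edge of $S$, copy the extra edges between the two bags. Internal seam vertices map to interior vertices, so this is a patch.

Finally, the faces at a disc vertex $x$ outside the seams form a closed cycle, or a fan between two boundary edges of $S$. In either case they represent all faces at $\iota x$. This gives (1) and (3). ∎

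By (1), every local source of $H$ lifts to a local source of some patch $R$; we denote both by the same letter. By (3), a path starting at $\iota x$ lifts uniquely to a path starting at $x$, until the lift first meets $T(R)$.

## 4. Three lemmas about a patch

In this section $R$ is a patch with disc $D$, and $\delta$ denotes distance in $D$. The *pattern* of a function is its class modulo additive constants. A *disc source* is a source supported on corners of one face of $D$. For a seam $Q$, let $\widehat Q$ be the set of vertices of all seams at $\delta$-distance at most $3r+1$ from $Q$.

Part (a) below adapts the facial pattern bound of Fredslund-Hansen, Mozes and Weimann [FMW], which builds on Li and Parter [LP].

**Lemma 7.** Let $Q$ be a seam.

- (a) As $\tau$ ranges over the disc sources, the functions $\delta(\tau,\cdot)|_{\widehat Q}$ have $O(r^2)$ patterns.
- (b) If $Q$ is a seam nearest to $\tau$, then $\widehat Q$ contains every seam vertex $q$ with $\delta(\tau,q)\le r$.

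*Proof.* For (b), the support has diameter at most $r+1$, so $\delta(Q,q)\le3r+1$.

For (a), list $\widehat Q$ cyclically as $q_1,\dots,q_m$ and put $\lambda_i=\delta(q_i,q_{i+1})$. The set $\widehat Q$ has diameter $O(r)$ and consists of at most eight seams. Hence $\lambda=\sum\lambda_i=O(r)$.

Split $\{1,\dots,2\lambda\}$ into consecutive blocks of sizes $2\lambda_i$. Encode the pattern of $\tau$ by taking the first
$$\lambda_i+\delta(\tau,q_{i+1})-\delta(\tau,q_i)$$
elements of block $i$, for each $i$. Every code has size $\lambda$, so it suffices to check the hypothesis of (F3).

Suppose the codes of $\tau,\tau'$ violate it, and put $\Delta=\delta(\tau,\cdot)-\delta(\tau',\cdot)$. At four steps of the cyclic order, $\Delta$ goes up, down, up and down. Take maxima and minima of $\Delta$ alternately on the four arcs between these steps. This gives cyclically ordered vertices $a,b,c,e$ and a number $\theta$ with
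$$\Delta(a),\Delta(c)>\theta>\Delta(b),\Delta(e).$$

The function $\Delta$ is nondecreasing along shortest paths from $\tau$, and nonincreasing along those from $\tau'$. Both supports are cliques. Hence $\{\Delta<\theta\}$ contains a $b$–$e$ walk and $\{\Delta>\theta\}$ contains an $a$–$c$ walk. These walks are disjoint, which is impossible. ∎

The next lemma rests on the standard Monge property of boundary distances.

**Lemma 8.** Let $P$ be a seam.

- (a) As $y$ moves along the path $\partial D-V(P)$, the pattern of $\delta(y,\cdot)|_P$ changes $O(r)$ times.
- (b) If this pattern is constant on a subpath $Y$, then some vertex $z$ satisfies $\delta(y,p)=\delta(y,z)+\delta(z,p)$ for all $y\in Y$ and $p\in P$.

*Proof.* (a) Let $pp'$ be an edge of $P$ of length $\lambda$. If $p,p',y',y$ are in cyclic order, then shortest $y$–$p'$ and $y'$–$p$ paths meet. Therefore
$$\delta(y,p)+\delta(y',p')\le\delta(y,p')+\delta(y',p).$$
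So the integer $\delta(y,p)-\delta(y,p')\in[-\lambda,\lambda]$ is monotone in $y$, and changes at most $2\lambda$ times. Sum over the edges of $P$.

(b) If $Y$ is one vertex, take that vertex. Otherwise write $\delta(y,p)=\beta(y)+\phi(p)$ on $Y\times P$, and define $\Phi(u)=\min_{p\in P}(\delta(u,p)-\phi(p))$.

The function $\Phi$ is 1-Lipschitz, $\Phi(y)=\beta(y)$, and $\Phi(p)\le-\phi(p)$. It follows that $\delta(y,p)=\Phi(y)-\Phi(p)$ on $Y\times P$. Call a walk *descending* if its length equals the drop in $\Phi$ along it. Descending walks are shortest, and are closed under subwalks and concatenation. Every shortest $y$–$p$ path is descending.

Let $y_1,y_2,p_2,p_1$ be the ends of $Y$ and $P$ in cyclic order. Shortest $y_1$–$p_2$ and $y_2$–$p_1$ paths meet at a vertex $z$. They form a walk $y_1zy_2$ and a walk $p_1zp_2$. Any shortest $y$–$p$ path meets both walks. Meeting the first gives a descending walk from $y$ to $z$, and meeting the second gives one from $z$ to $p$. ∎

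A path $L$ in $R$ *bounces to* a seam $Q$ if it contains an extra edge, ends at an internal vertex $q$ of $Q$, and has no other vertex in $T(R)$. Let $y$ be its last vertex before $q$ that lies in a boundary bag. The subpath $\Gamma(L)$ from $y$ to $q$ is its *last arc*. The last arc lies in $D$, meets $\partial D$ only at its ends, and comes after all extra edges of $L$.

**Lemma 9.** Among any $2w+1$ pairwise disjoint paths bouncing to $Q$, there are three, $L,L',L''$, such that $\pi(L')$ and $\pi(L'')$ lie in different components of $D-V(\Gamma(L))$.

*Proof.* Order the paths by their ends on $Q$. Let $L$ be the middle one, with last arc from $y$ to $q$. At most $w-1$ other paths meet $B_y$. Choose an earlier path $L'$ and a later path $L''$ avoiding $B_y$.

All vertices of $\Gamma(L)$ other than $y$ have trivial bags, so $\pi(L')$ and $\pi(L'')$ avoid $\Gamma(L)$. Since $y\notin Q$, this arc separates the two components of $Q-q$ in $D$. ∎

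## 5. The key proposition

**Proposition 10.** For every patch $H$ there is a list of $O(r^4)$ pairs $(Z,\psi)$, each of size $O_w(1)$, that contains a certificate on $T(H)$ for every local source.

*Proof.* Let $D$ be the disc of $H$, and let $d$ denote distance in $H$. By Lemma 5 we may assume that every vertex of $D$ is within distance $2r+1$ of $\partial D$.

Break ties by adding $2^{-i}$ to the length of the $i$th edge, for $i\ge1$. Call the unique shortest paths for these perturbed lengths *canonical*. They are shortest for the original lengths, and their subpaths are canonical. All lengths and distances below are unperturbed.

Let $F$ be the forest of perturbed-shortest paths in $D$ to $\partial D$. Its paths to the roots are canonical in $H$, because a path from a disc vertex must reach $\partial D$ before it can use an extra edge.

**Step 1: smaller patches.** Let $M$ consist of the boundary edges incident with an end of a seam, and the edges at which a pattern changes in Lemma 8(a), for any seam. Then $|M|=O(r)$, and Lemma 6 gives $O(r)$ patches $R$.

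Each wall of $R$ either maps into the interior of a seam of $H$, or has image disjoint from all seams of $H$. In the first case we declare it an *inherited seam* of $R$ and no longer call it a wall. Now $R$ has at most eight seams, and
$$\iota^{-1}(T(H))\subseteq T(R).\tag{1}$$
For each remaining wall $Y$ and each seam $P$ of $H$, apply Lemma 8(b) in $D$ to $\iota Y$ and $P$. Call the resulting vertex $z_{Y,P}$.

**Step 2: labels.** Lift a local source $\sigma$ to a patch $R$, and let $\delta$ denote distance in $D_R$. Let $\tau$ be the restriction of $\sigma$ to $V(D_R)$ if that is nonempty. Otherwise let $\tau$ have weight $0$ at one vertex of $\pi(\operatorname{supp}\sigma)$. Choose a seam $Q$ of $R$ that is $\delta$-nearest to $\tau$.

Let $g_\sigma$ be the least function on $\widehat Q$ that has the same pattern as $\delta(\tau,\cdot)$ and satisfies
$$g_\sigma(q)\ge d(\sigma,\iota q)\qquad\text{for all }q\in\widehat Q.$$
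Call $q$ *tight* for $\sigma$ if $q\in\widehat Q$ and equality holds. By minimality, some vertex is tight.

The *label* of $\sigma$ consists of $R$, $Q$, the pattern of $g_\sigma$, and the truncation $[g_\sigma]$. Given the pattern, $[g_\sigma]$ is determined by $[\min g_\sigma]$, which has at most $r+2$ values. By Lemma 7(a) there are $O(r\cdot r^2\cdot r)=O(r^4)$ labels.

Fix a label, and consider only sources with that label. We construct one certificate for all of them. Put
$$\psi(a)=\Big[\min_{q\in\widehat Q}\big(g_\sigma(q)+d(\iota q,a)\big)\Big].$$
This function depends only on the label, and $\psi(a)\ge[d(\sigma,a)]$.

**Step 3: legs.** A *leg* of $\sigma$ is a canonical path $L$ from some $x\in\operatorname{supp}\sigma$ to some $p\in T(H)$, with no other vertex in $T(H)$, such that
$$\sigma(x)+\operatorname{length}(L)=d(\sigma,p)\le r.$$
Lift $L$ to $R$ until it first meets $T(R)$, at a vertex $q$. By (1), this happens no later than the end of $L$. Call $q$ the *exit*, the lifted path the *head*, and the subpath of $L$ from $\iota q$ to $p$ the *tail*. A vertex $z$ *serves* the leg if $d(\sigma,z)+d(z,p)=d(\sigma,p)$.

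Whenever $a\in T(H)$ and $d(\sigma,a)\le r$, some shortest path from $\sigma$ to $a$ begins with a leg. If its exit is tight, then $\psi(a)=d(\sigma,a)$. If $z$ serves it, then $d(\sigma,z)+d(z,a)=d(\sigma,a)$. So it suffices to find $O_w(1)$ vertices that together serve all legs whose exits are not tight.

Let $Z_0$ consist of $C(H)$, $\iota C(R)$ and the vertices $z_{Y,P}$. Then $|Z_0|\le32w+16$. A leg meeting $Z_0$ is served by a vertex of $Z_0$. For any other leg, $q$ and $p$ are internal vertices of seams of $R$ and $H$, respectively. Two further cases are easy.

*The head has no extra edge.* Then it lies in $D_R$, and $\tau$ is a restriction of $\sigma$. Thus $\delta(\tau,u)\ge d(\sigma,\iota u)$ for all $u\in V(D_R)$, with equality at $q$. Lemma 7(b) gives $q\in\widehat Q$, so $q$ is tight.

*The head has an extra edge but the tail has none.* Let $y$ be the later end of the last extra edge. Then $y\ne q$, so $y\in\partial D_R$ and $y\notin T(R)$. Hence $y$ lies on a wall $Y$. From $\iota y$ onwards, $L$ is a shortest path that lies in $D$ and ends on a seam $P$. So $z_{Y,P}$ serves $L$.

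Call the remaining legs *bad*. A bad leg avoids $Z_0$, has an extra edge in both its head and its tail, and has an exit that is not tight. We show that the bad legs have at most $64\binom{4w}{2w}$ distinct exits. Adding the images of these exits to $Z_0$ then completes the certificate.

**Step 4: bad legs have few exits.** Suppose otherwise. Then there are $\binom{4w}{2w}$ bad legs with distinct exits, whose exits all lie on one seam $Q'$ of $R$ and whose ends all lie on one seam $P$ of $H$. Their heads bounce to $Q'$ in $R$, and their tails bounce to $P$ in $H$.

No two of them have both intersecting heads and intersecting tails. Indeed, suppose the heads share $u$ and the tails share $u'$. Both legs then contain the canonical path from $\iota u$ to $u'$. Lifting this path from $u$ shows that their exits coincide.

By Ramsey's theorem, there are $2w+1$ of these legs whose tails are pairwise disjoint or whose heads are pairwise disjoint.

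*Disjoint tails.* The seam $Q'$ is not a single edge, since it has an internal vertex. It is not inherited, since the tails start outside $T(H)$. So $\iota Q'$ is a subpath of a path to a root, and is a canonical path lying in $D$.

Apply Lemma 9 in $H$ to get tails $L,L',L''$. The path $\iota Q'$ contains the first vertices of all three, so it meets $\Gamma(L)$ at a vertex $u$. The initial segment of $L$ ending at $u$ is canonical and has both ends on $\iota Q'$. It is therefore a subpath of $\iota Q'$. But it contains an extra edge, a contradiction.

*Disjoint heads.* Apply Lemma 9 in $R$ to get heads $L,L',L''$. Let $\sigma$ be the source of $L$, let $q$ be its exit, and put $\Gamma=\Gamma(L)$. Let $\tau',\tau''$ be the disc sources associated in Step 2 with the sources of $L',L''$. Each vertex of $\operatorname{supp}\tau'$ is equal or adjacent to the projection of the first vertex of $L'$, and similarly for $\tau''$. Consequently:

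$(*)$ Every connected subgraph of $D_R$ meeting both $\operatorname{supp}\tau'$ and $\operatorname{supp}\tau''$ meets $\Gamma$.

First apply $(*)$ to the union of $Q$ with shortest paths from $\tau'$ and $\tau''$ to $Q$. Every vertex of this union has $Q$ as a nearest seam. So some $u\in\Gamma$ satisfies $\delta(u,Q)\le\delta(u,q)\le r$. Hence $\delta(q,Q)\le2r$ and $q\in\widehat Q$.

Next let $q^*$ be tight for $\sigma$. By $(*)$, a shortest path to $q^*$ from one of $\tau',\tau''$, say from $\tau'$, meets $\Gamma$ at a vertex $u$. As the labels agree,
$$\delta(u,q^*)-\delta(u,q)\le\delta(\tau',q^*)-\delta(\tau',q)=g_\sigma(q^*)-g_\sigma(q).$$
Since $u$ lies on the head $L$, we have $d(\sigma,\iota q)\ge d(\sigma,\iota u)+\delta(u,q)$. Therefore
$$
\begin{aligned}
g_\sigma(q^*)=d(\sigma,\iota q^*)&\le d(\sigma,\iota u)+\delta(u,q^*)\\
&\le d(\sigma,\iota q)+g_\sigma(q^*)-g_\sigma(q).
\end{aligned}
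$$
Thus $g_\sigma(q)\le d(\sigma,\iota q)$, so $q$ is tight. This contradicts the leg being bad. ∎

**Corollary 11.** Let $H$ be a $w$-thickening of a triangulation $S$ of Euler characteristic $\chi$. Let $\pi(T)\subseteq\partial S$, and put $m=|T|+2-\chi$.

- (a) Some list of $O(r^4m)$ pairs of size $O_w(1)$ contains a certificate on $T$ for every local source.
- (b) If $H=S$, its vertices have $O(r^3m)$ profiles on $T$.

*Proof.* Apply Lemma 5. Then apply Lemma 6, with $F$ a shortest-path forest to $\partial S$ and $M$ the set of boundary edges incident with $\pi(T)$. This gives $O(m)$ patches, each with $\iota^{-1}(T)\subseteq T(R)$. For a source lifted to $R$, lifting shortest paths gives
$$d_H(\sigma,a)=\min_{q\in T(R)}\big(d_R(\sigma,q)+d_H(\iota q,a)\big)\qquad(a\in T).\tag{2}$$

So a certificate $(Z,\psi)$ on $T(R)$ yields a certificate $(\iota Z,\psi')$ on $T$, where $\psi'(a)=[\min_q(\psi(q)+d_H(\iota q,a))]$. Proposition 10 now gives (a).

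For (b), we have $R=D_R$. By Lemma 7, the profile of a vertex on $T(R)$ is determined by a nearest seam $Q$, its pattern on $\widehat Q$, and its truncated distance to $Q$. There are $O(r^3)$ possibilities, and (2) finishes the proof. ∎

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 3.** Embed $G$ in a surface of Euler genus at most $g$. For each $a\in A$, remove a small open disc whose closure meets $G$ only at $a$. Extend $G$ to a simplicial triangulation by adding new vertices and long edges. Truncated distances between vertices of $G$ are unchanged, and $\chi\ge2-g-|A|$. Apply Corollary 11(b). ∎

**Proof of Theorem 2.** Take the decomposition in (F4). For each $a\in A$, choose a node whose part contains $a$. Apply (F2) to these nodes and the root, obtaining a set $N$ of $O(|A|)$ nodes.

**Reduction to one torso.** Consider a component of the decomposition tree minus $N$ that has two neighbours in $N$. Every path from a vertex in one of its parts to $A$ meets the two corresponding adhesion sets. So the profiles of these vertices on $A$ are determined by their profiles on at most $2\alpha$ fixed vertices. This accounts for $O(|A|)$ classes.

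Assign each remaining vertex $v$ to a node $s\in N$ for which one of the following holds:

- $v\in V_s$. Put $K_v=\{v\}$.
- $v$ lies in a part of the subtree at a child $s'$ of $s$, and this subtree avoids $N$. Put $K_v=V_s\cap V_{s'}$.

Let $T_s\subseteq V_s$ consist of the elements of $A$ whose chosen node is $s$, and the adhesion sets of those edges at $s$ that lead towards other nodes of $N$. Then $\sum_{s\in N}(|T_s|+1)=O_h(|A|)$.

If $v$ is assigned to $s$, every path from $v$ to $A$ meets $T_s$. So its profile on $T_s$ determines its profile on $A$. It remains to divide the vertices assigned to $s$ into $O_h(r^4(|T_s|+1))$ suitable classes.

Give each torso edge $xy$ length $\min(d_G(x,y),r+1)$. Truncated distances in the torso then agree with those in $G$. Let $J$ be the torso minus $W_s$, and let $T=T_s\setminus W_s$. If $T$ or $K_v\setminus W_s$ is empty, the profile of $v$ on $W_s$ determines its profile on $T_s$; put these vertices in one class.

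For every other $v$, define a source $\sigma_v$ on $K_v\setminus W_s$ by $\sigma_v(x)=\min(d_G(v,x),r+1)$. For $a\in T$,
$$[d_G(v,a)]=\min\Big([d_J(\sigma_v,a)],\ \min_{z\in W_s}[d_G(v,z)+d_G(z,a)]\Big).$$
Hence, if $(Z,\psi)$ is a certificate for $\sigma_v$ on $T$ in $J$, then
$$[d_G(v,a)]=\min\Big(\psi(a),\ \min_{z\in Z\cup W_s}[d_G(v,z)+d_G(z,a)]\Big).$$
Among vertices with the same certificate, the profile on $Z\cup W_s$ therefore determines the profile on $T_s$. It suffices to find $O_h(r^4|T|)$ certificates of size $O_h(1)$ covering all the sources $\sigma_v$.

**Turning $J$ into a thickening.** For each $a\in T\cap V(G_0)$ not already on the boundary, remove a small open disc whose closure meets $G_0$ only at $a$. We may take all removed discs to have disjoint closures. This destroys at most $|T|$ facial triangles. For each destroyed triangle, the pair consisting of its three corners and $\psi\equiv\infty$ certifies all sources supported on it.

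Extend $G_0$ to a simplicial triangulation $S$ by adding new vertices and long edges, keeping the surviving facial triangles as faces. Its Euler characteristic satisfies $2-\chi=O_h(|T|)$.

For each vortex, consider the boundary path through $y_1,\dots,y_n$. Put a new copy of $X_i$ in the bag of $y_i$, and in the bag of each vertex of this path strictly between $y_i$ and $y_{i+1}$. Then add the following extra edges:

- edges of length $0$ between copies of the same vertex in consecutive bags;
- an edge of length $0$ from each $y_i$ to its copy in its own bag;
- for each vortex edge, an edge of the same length between copies of its ends in one bag;
- long edges making each bag connected.

The result is an $(\alpha+2)$-thickening $H$ of $S$. Deleting the added long edges and contracting the edges of length $0$ recovers $J$ together with isolated vertices. So a certificate in $H$ gives one in $J$: replace copies by their originals and discard the other new vertices.

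Every vertex of $T$ is represented in a boundary bag. By (F4), every remaining $\sigma_v$ is represented by a local source. Corollary 11(a) supplies the required certificates. This proves Theorem 2, and hence Theorem 1. ∎

## 7. Proof of Theorem 4

### (a) Treewidth

Let $|A|=k$. The graph $G$ excludes $K_{t+2}$. If $k\le r$, then (F1) gives at most $(k+1)^{t+1}=O_t(r^tk)$ traces.

Suppose $k>r$. Take a subcubic rooted tree decomposition of width at most $t$ in which the elements of $A$ are assigned to distinct nodes whose parts contain them. Repeatedly mark a lowest node whose remaining subtree has more than $r$ assigned nodes, and discard that subtree. This marks at most $k/r$ nodes. Extend them to $N$ by (F2).

The nodes of $N$ and the components left by deleting $N$ form $O(k/r)$ pieces. Each piece has a set $A'$ of at most $r$ assigned elements. It also has a set $X$ of at most $2t+2$ vertices meeting every path from its parts to $A\setminus A'$.

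The trace of a vertex in the piece is determined by its trace on $A'$ and its profile on $X$, and hence by membership in $O_t(r)$ fixed balls. By (F1), each piece contributes $O_t(r^{t+1})$ traces. The total is $O_t(r^tk)$. ∎

### (b) Simple treewidth

For $t=1$, the graph is a union of paths and the claim is immediate. Let $t\ge2$.

By definition, $G$ is a subgraph of a simple $t$-tree $G^+$. The $(t+1)$-cliques of $G^+$ are the parts of a tree decomposition in which adjacent parts share $t$ vertices and every $t$-clique lies in at most two parts. Make the edges outside $G$ long, and let $d$ be the resulting metric. Call a clique *free* if it has fewer than $t$ vertices, or has $t$ vertices and lies in only one part.

By the guarding-set lemma for treewidth in [B], there are at most $2k$ sets, each of at most $2t+2$ vertices, such that for each vertex one of them meets all its paths of length at most $r$ to $A$. So it suffices to prove the bound $O_t(r^t)$ when $|A|\le2t+2$. After grouping vertices by their trace and restricting $A$ to that trace, it suffices to prove the following:

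> The vectors $d(v,\cdot)|_A$ that lie in $\{0,\dots,r\}^A$ have $O_t(r^{t-1})$ patterns.

Let $I\subseteq A$ have size $j$, where $1\le j\le t$. Let $c\in(2^{-j}\mathbb Z)^I$ have pairwise non-integer differences. Colour each vertex $u$ by the unique $a\in I$ minimising $d(u,a)-c_a$, and define
$$g_u=d(u,\cdot)|_A-\min_{a\in I}\big(d(u,a)-c_a\big).$$
A *rainbow* clique has exactly one vertex of each colour. For a free rainbow clique $K$, call the pointwise minimum $p(K)=\min_{u\in K}g_u$ a *value* of $(I,c)$. It lies in $(2^{-j}\mathbb Z)^A$ and restricts to $c$ on $I$.

Each colour class is connected, since it contains the shortest paths from its vertices to the corresponding $a$. So the parts containing all colours form a subtree $\mathcal T$. The intersection of adjacent parts of $\mathcal T$ also contains all colours.

**Claim 1.** If $j=t$, then $(I,c)$ has at most two values.

*Proof.* Assume $\mathcal T$ is nonempty. Each of its parts contains exactly two rainbow cliques. Its edges account for $2(|\mathcal T|-1)$ of these $2|\mathcal T|$ incidences, leaving two free rainbow cliques. ∎

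**Claim 2.** If $j<t$, any two rainbow cliques are joined by a sequence of rainbow cliques in which the union of any two consecutive members is a free $(j+1)$-clique.

*Proof.* If $j\le t-2$, all $(j+1)$-cliques are free. Within a part we can exchange one vertex at a time, and adjacent parts of $\mathcal T$ share a rainbow clique.

Let $j=t-1$. Regard rainbow cliques as vertices, and $t$-cliques containing all colours as edges. Those within one part of $\mathcal T$ form a cycle of length 3 or 4. Add the parts of $\mathcal T$ one at a time, keeping the subtree connected. Each new cycle meets the earlier ones in exactly one edge and its ends, and this edge lies in exactly one earlier cycle. By induction, the edges lying in only one cycle form a cycle through all the vertices. At the end, these edges are free cliques. ∎

**Claim 3.** Suppose $j<t$ and $(I,c)$ has more than one value. Put $\varepsilon=2^{-j-1}$. Then every value $p$ is within $\varepsilon$, in the maximum norm, of a value of some pair that extends $(I,c)$ by one coordinate.

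*Proof.* By Claim 2, there are rainbow cliques $K$ and $K'=K-x+x'$ such that $K\cup K'$ is free, $p(K)=p$, and $p'=p(K')\ne p$.

Suppose first that $\mu=\max_b(p(b)-g_{x'}(b))$ is positive, and let $b$ attain it. Then $b\notin I$ and $\mu>\varepsilon$. Add $b$ with $c_b=p(b)-\varepsilon$. The vertices of $K$ keep their colours and functions. The vertex $x'$ receives colour $b$ and function $g_{x'}+\mu-\varepsilon\ge p-\varepsilon$. So $K\cup K'$ is rainbow, with value between $p-\varepsilon$ and $p$.

Otherwise $g_{x'}\ge p$, so $p=\min(p',g_x)$. Since $p\ne p'$, some $b$ has $g_x(b)<p'(b)$, and necessarily $b\notin I$. Add $b$ with $c_b=g_x(b)+\varepsilon<p'(b)$. The vertices of $K'$ keep their colours and functions. The vertex $x$ receives colour $b$ and function $g_x+\varepsilon$. So $K\cup K'$ is rainbow, with value between $p$ and $p+\varepsilon$.

In both cases $c_b$ is an odd multiple of $2^{-j-1}$, so the extended pair is admissible. ∎

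Now fix $a_0\in A$, and start with $I=\{a_0\}$ and $c_{a_0}=0$. For each vertex $v$ being counted, the integer vector $p_0=d(v,\cdot)|_A-d(v,a_0)$ is a value of this pair.

Apply Claim 3 for as long as possible. By Claim 1, we end with a pair $(I,c)$ having at most two values. One of them is at distance less than $1/4+1/8+\cdots=1/2$ from $p_0$, so rounding it recovers $p_0$.

We have $c_{a_0}=0$. The at most $t-1$ other coordinates of $c$ lie in $2^{-t}\mathbb Z$ and have absolute value at most $r+1$. There are $O_t(r^{t-1})$ such pairs, and hence $O_t(r^{t-1})$ patterns. ∎
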